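\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\Hc{\mathcal H}\def\Ze{\mathcal Z}\def\B{\mathcal B}
\def\Nc{\mathcal N}\def\Oc{\mathcal O}\def\Sc{\mathcal S}
\def\Mc{\mathcal M}\def\Lc{\mathcal L}\def\Dc{\mathcal D}
\def\g{\mathfrak g}\def\tf{\mathfrak t}\def\n{\mathfrak n}\def\z{\mathfrak z}
\def\tr{\operatorname{tr}}\def\ch{\operatorname{ch}}\def\ad{\operatorname{ad}}
\def\Irr{\operatorname{Irr}}\def\CT{\operatorname{CT}}
\begin{document}
\title[The Plancherel mass of the tempered series]
{On the Plancherel mass of the tempered series of affine Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tempered spectrum of an affine Hecke algebra with equal labels $q>1$
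is partitioned by the nilpotent orbits of the dual group. We compute the
Plancherel measure of every part, and of every connected component of the
set of tempered central characters. The computation rests on one identity:
the graded character of the coinvariant algebra of the Weyl group, evaluated
at $q^{-1}$, is the average of the ungraded Springer characters over all
tempered parameters. This evaluates a Macdonald type integral for each
nilpotent orbit, and it extends the elliptic fake degree formula for formal
degrees to the whole continuous spectrum. The proof treats all root systems
at once. We show that the trace, restricted to the center, is the character
of the Springer $\Dc$-module, and we compute the invariant sections of the
summands of this module in two ways.
\end{abstract}
\maketitle

\section{Introduction}
This paper is about the way in which the Plancherel measure of an affine
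Hecke algebra $\Hc$ is distributed over the series of tempered
representations. The measure was determined by Opdam \cite{O2}. Each series
is parametrized by a compact torus, and the density on this torus is an
explicit rational function up to a constant. The total mass of a series is
therefore a multiple integral. We shall evaluate all these integrals when
the labels of $\Hc$ have a common value $q>1$.

For a Hecke algebra of finite type there is nothing to integrate, and the
masses are given by the generic degrees. In the affine case the answer is
expressed by the simpler \emph{fake} degrees of the finite Weyl group $W_0$.
Let $G$ be the complex group with the root datum of $\Hc$. A tempered central
character is given by a nilpotent element $e$ of $\operatorname{Lie}(G)$, the
monodromy, together with an element $s$ of a maximal compact subgroup $K_e$ of
its centralizer. The adjoint gamma factor defines a positive measure
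$\sigma_e$ on $K_e$. Let $\B_e$ be the Springer fiber in the flag variety
$\B$. We prove that
\begin{equation}\label{eq:intro}
\sum_e\int_{K_e}\tr\bigl(ws,H^*(\B_e)\bigr)\,d\sigma_e(s)
=\sum_iq^{-i}\tr\bigl(w,H^{2i}(\B)\bigr)\qquad(w\in W_0).
\end{equation}
Together with a vanishing theorem, these equations determine the mass of
every component of every $K_e$. We solve them in closed form (Main Theorem
\ref{thm:main}).

\subsection{Motivation}
The integrals occur in \cite[Subsection 6.6]{O2} under the name $M_\gamma$.
There they are related to the generic degrees by linear equations whose
coefficients involve the $K$-types of all tempered modules, but they are not
evaluated. They also give the traces of the central idempotents of the
reduced $C^*$-algebra \cite[Subsection 6.4]{O2}.

When $\Hc$ is the Iwahori--Hecke algebra of a split $p$-adic group, the
masses give the law of the monodromy of a tempered representation chosen
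according to the Plancherel measure. For $GL_n$ this law is very simple. The
Jordan blocks have the same sizes as the groups of equal values among $n$
independent geometric random variables (Corollary \ref{cor:gl}).

The two ends of the spectrum were understood before. The case $e=0$ is the
classical evaluation of the total mass of Macdonald's spherical measure.
When $K_e$ is finite the masses are formal degrees, and their relation with
elliptic fake degrees was discovered by Ciubotaru and Opdam \cite{CO}. That
is the closest predecessor of \eqref{eq:intro}. For the series in between,
Dawydiak \cite{Da} has studied integrals of this kind by iterated residues,
in order to bound their denominators.

\subsection{Outline}
(1) In Section \ref{sec:pre} we collect what is needed about $\Hc$ and
about Springer representations, and we state the results.

(2) In Section \ref{sec:loc} we attach a character to each equivariant
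$\Dc$-module on the nilpotent cone, and write it as a sum of integrals
against the $\sigma_e$. For the Springer module this character is the
restriction of the trace to the center of $\Hc$.

(3) In Section \ref{sec:inv} we compute the invariant sections of the simple
$\Dc$-modules by Fourier transform. Comparison with (2) proves the Main
Theorem.

(4) Section \ref{sec:app} contains examples, and a remark on the limits of
the method.

\subsection{Local cohomology}
We use the stratification of the nilpotent cone in place of the residue
calculus of \cite{O2}. This idea is due to Kazhdan and Okounkov \cite{KO},
who applied it to coherent sheaves in their work on the unramified Eisenstein
spectrum. Lemma \ref{lem:local} is in essence their computation. The density
that comes out of it is also known: it is the one predicted in \cite{HII} and
established in \cite{Re}, \cite{FOS}. The description of invariant sections
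in Lemma \ref{lem:inv} goes back to Hotta and Kashiwara \cite{HK} and Wallach
\cite{Wa}.

What we add is the link between these two subjects. Local cohomology modules
are $\Dc$-modules of finite length. So each Plancherel integral is a finite
sum over composition factors, and Springer theory computes the terms.

\section{Preliminaries and description of results}\label{sec:pre}
\subsection{The Hecke algebra and its trace}
Let $G$ be a connected complex reductive group with maximal torus $T$, root
system $R_0$ and Weyl group $W_0$. Write $\g$ and $\tf$ for the Lie algebras,
and put $r=\dim T$ and $N=|R_{0,+}|$. Let $\Hc$ be the affine Hecke algebra
of the root datum of $(G,T)$, with all labels equal to $q>1$. Let $\tau$ be
its trace, so that $\tau(T_w)=\delta_{w,1}$. We put
\[
t=q^{-1},\qquad D(t)=\prod_{i=1}^r(1-t^{d_i}),\qquad P(t)=D(t)/(1-t)^r,
\]
where $d_1,\dots,d_r$ are the degrees of $W_0$ on $\tf$.

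The center of $\Hc$ is $\Ze=\C[T]^{W_0}$. It is spanned by the characters
$\chi_V$ of the finite dimensional $G$-modules $V$. By \cite{O1} (see also
\cite[Section 3]{O2}),
\begin{equation}\label{eq:trace}
\tau(z)=\CT\Bigl[z\prod_{\alpha\in R_{0,+}}
\frac{(1-\mathrm e^\alpha)^2}{(1-q\mathrm e^\alpha)(1-t\mathrm e^\alpha)}\Bigr]
\qquad(z\in\Ze).
\end{equation}
Here the product is expanded in nonnegative powers of the $\mathrm e^\alpha$,
and $\CT$ denotes the constant term.

Call an orbit $W_0y\subset T$ Hermitian if it contains $\bar y^{-1}$. The
Plancherel measure of $\Ze$ is the compactly supported probability measure
$\nu$ on the set of Hermitian orbits such that $\tau(z)=\int z\,d\nu$. It is
the image of $\dim(\pi)\,d\mu_{Pl}(\pi)$ under the central character map. On
the Hermitian orbits, $\Ze$ separates points and is closed under complex
conjugation. Hence a compactly supported measure on this set is determined by
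its values on $\Ze$.

\subsection{Tempered parameters}
Let $\Nc\subset\g$ be the nilpotent cone. From now on $e$ runs over
representatives of its $G$-orbits $O_e$. Choose an
$\mathfrak{sl}_2$-triple $(e,h,f)$. Let $C_e$ be its centralizer in $G$, let
$K_e\subset C_e$ be a maximal compact subgroup, and put $A_e=\pi_0(K_e)$. We
write $K_e^a$ for the component corresponding to $a\in A_e$.

Let $\B_e\subset\B$ be the variety of Borel subalgebras containing $e$, and
put $b_e=\dim\B_e$. Then $\dim\g^e=r+2b_e$. For $j\in\frac12\Z_{\ge0}$ let
$\z_j$ be the eigenspace of $\ad h$ in $\g^e$ with eigenvalue $2j$. Thus
$\z_0=\operatorname{Lie}(C_e)$. We define
\begin{equation}\label{eq:sigma}
d\sigma_e(s)=t^{b_e}D(t)\,
\frac{\prod_{j>0}\det(1-t^js\mid\z_j)}
{\prod_{j\ge0}\det(1-t^{j+1}s\mid\z_j)}\,ds,
\end{equation}
where $ds$ is the Haar probability measure of $K_e$. The $C_e$-module $\z_j$
is self-dual, by the pairing $(x,(\ad f)^{2j}y)$ formed with an invariant
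form on $\g$. So $\sigma_e$ has a strictly positive density.

Let $\iota_e(s)\in W_0\backslash T$ be the conjugacy class of $sq^{h/2}$. It
is Hermitian, because $sq^{h/2}$ and $sq^{-h/2}$ are conjugate. Put
$S_{e,a}=\iota_e(K_e^a)$. This is a compact connected set which depends only
on $e$ and on the conjugacy class of $a$.

\begin{lem}\label{lem:disj}
If $S_{e,a}$ meets $S_{e',a'}$, then $e=e'$ and $a$ is conjugate to $a'$.
\end{lem}
\begin{proof}
Let $g\in G$ conjugate $sq^{h/2}$ to $s'q^{h'/2}$. The polar decomposition is
unique, so $g$ carries $s$ to $s'$ and $h$ to $h'$. The triples $g(e,h,f)$ and
$(e',h',f')$ lie in the reductive algebra $\g^{s'}$ and have the same neutral
element. By Malcev's theorem they are conjugate under $Z_G(s')^\circ$. Hence
$e=e'$, and we may take $g\in C_e$.
\end{proof}

\subsection{Springer representations}\label{sub:spr}
The group $W_0\times A_e$ acts on $H^*(\B_e)$. We normalize the action so
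that it is trivial on $H^0$. There is no cohomology in odd degrees
\cite{DLP}. The action of $A_e$ factors through the corresponding group for
the adjoint form of $G$, whose characters are integer valued. Thus all these
representations are self-dual.

Put $\chi_e(a)=\tr(a,H^*(\B_e))$. This is the Euler characteristic of
$\B_e^s$, for $s\in K_e^a$ of finite order. It is positive, since $\B_e^s$ is
a nonempty disjoint union of Springer fibers of $Z_G(s)^\circ$.

We use algebraic left $\Dc$-modules on $\g$, and the Riemann--Hilbert
correspondence, as in \cite{HTT}. Each $\phi\in\Irr A_e$ defines an
equivariant connection $\Lc_\phi$ on $O_e$. Let $j_e:O_e\to\g$ be the
inclusion, let $j_{e+}\Lc_\phi$ be the derived direct image, and let
$IC(e,\phi)$ be the minimal extension. Let $\pi:T^*\B\to\g$ be the Springer
map. By \cite{BM},
\[
\Sc:=\pi_+\Oc_{T^*\B}=\bigoplus_{E\in\Irr W_0}E\otimes\Sc_E,
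\]
where the $\Sc_E$ are distinct modules of the form $IC(e,\phi)$. The pairs
$(e,\phi)$ which arise are called Springer pairs. The stalk of $\Sc_E$ at $e$
is $\operatorname{Hom}_{W_0}(E,H^*(\B_e))$, up to an even shift.

We define the Green polynomials by
\[
Q_{e,a}(w;x)=\sum_ix^{b_e-i}\tr\bigl(wa,H^{2i}(\B_e)\bigr)
=\sum_{E,\phi}\mathsf K_{E,(e,\phi)}(x)\,E(w)\phi(a).
\]
Here a representation and its character are denoted by the same letter. If
we keep only the columns indexed by Springer pairs, then $\mathsf K(x)$ is a
square matrix over $\Z[x]$. It is unitriangular for the closure order. We
also need the Molien series
\[
Y_{e,a}(x)=\sum_kx^k\tr\bigl(a,S^k(\z_0)^{C_e^\circ}\bigr).
\]
The orthogonality relation for Green functions reads
\begin{equation}\label{eq:orth}
\sum_e\frac1{|A_e|}\sum_{a\in A_e}Y_{e,a}(x)Q_{e,a}(w;x)Q_{e,a}(w';x)
=\frac{\sum_EE(w)E(w')}{\det(1-xw\mid\tf)}.
\end{equation}
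This is \cite[Theorem 6.9]{DL} for a field with $x^{-1}$ elements. See
\cite{Sh} and \cite{CH} for its translation to complex Springer fibers.

Finally we use the following theorem of Lusztig \cite[Section 24]{Lu}, in the
form given in \cite{RR}. The equivariant derived category of $\Nc$ is the
orthogonal direct sum of two subcategories. One is generated by the
$IC(e,\phi)$ of the Springer pairs, and the other by the remaining
$IC(e,\phi)$.

\begin{lem}\label{lem:block}
\begin{enumerate}
\item[(i)] If $(e,\phi)$ is not a Springer pair, then no $\Sc_E$ is a
composition factor of a cohomology module of $j_{e+}\Lc_\phi$.
\item[(ii)] As functions of $a$, both $Q_{e,a}(w;x)$ and
$Y_{e,a}(x)Q_{e,a}(w;x)$ are combinations of the characters $\phi$ for which
$(e,\phi)$ is a Springer pair.
\end{enumerate}
\end{lem}
\begin{proof}
By adjunction,
\[
\operatorname{Ext}^*_G(j_{e+}\Lc_{\phi'},j_{e+}\Lc_\phi)
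=\operatorname{Hom}_{A_e}\bigl(\phi',\phi\otimes H^*(BC_e^\circ)\bigr).
\]
Degree zero shows that $j_{e+}\Lc_\phi$ is indecomposable. So it lies in the
same summand as $IC(e,\phi)$, and (i) follows. The matrix which expresses the
classes $[j_{e+}\Lc_\phi]$ in the classes of simple modules is thus block
diagonal. So is its inverse. By \eqref{eq:decomp} below, the row of this
inverse indexed by $\Sc_E$ consists of the numbers
$\mathsf K_{E,(e,\phi)}(1)$. These polynomials have nonnegative coefficients,
so we obtain the first half of (ii). The displayed space vanishes when $\phi$
gives a Springer pair and $\phi'$ does not. Since
$H^*(BC_e^\circ)\simeq S(\z_0)^{C_e^\circ}$, the second half follows.
\end{proof}

\subsection{Outline of the main results}
The fake degree of $E\in\Irr W_0$ is the polynomial
\[
F_E(t)=D(t)\sum_k[E:S^k\tf]\,t^k
=\frac{D(t)}{|W_0|}\sum_{w\in W_0}\frac{E(w)}{\det(1-tw\mid\tf)}.
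\]
The integrals we want to compute are
\[
m_{e,\phi}=\int_{K_e}\phi(s)\,d\sigma_e(s)\qquad(\phi\in\Irr A_e).
\]
The closed form of the answer involves
\[
g_{e,a}(w;x)=\det(1-xw\mid\tf)\,Y_{e,a}(x)\,Q_{e,a}(w;x).
\]

\begin{thm}[Main Theorem]\label{thm:main}
\begin{enumerate}
\item[(i)] For every $E\in\Irr W_0$,
\[
\sum_{e,\phi}\mathsf K_{E,(e,\phi)}(1)\,m_{e,\phi}=F_E(t).
\]
Equivalently, \eqref{eq:intro} holds.
\item[(ii)] If $(e,\phi)$ is not a Springer pair, then $m_{e,\phi}=0$. For
the Springer pairs, $m=\mathsf K(1)^{-1}F$. In particular every $m_{e,\phi}$
is a polynomial in $t$ with integer coefficients.
\item[(iii)] The sets $S_{e,a}$ are the connected components of the support
of $\nu$. Each $g_{e,a}(w;x)$ lies in $\Z[x]$, and
\begin{equation}\label{eq:mass}
\nu(S_{e,a})=\frac{\chi_e(a)}{|Z_{A_e}(a)|}\cdot\frac{(1-t)^r}{|W_0|}
\sum_{w\in W_0}\frac{g_{e,a}(w;1)}{\det(1-tw\mid\tf)}.
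\end{equation}
\item[(iv)] For every $G$-module $V$ and every pair $(e,\phi)$, the moment
\[
\int_{K_e}\chi_V(sq^{h/2})\,\phi(s)\,d\sigma_e(s)
\]
is given by an element of $\Z[q^{1/2},q^{-1/2}]$.
\end{enumerate}
\end{thm}

For $e=0$ one has $g_{0,1}(w;x)=\det(w)$, and \eqref{eq:mass} gives the mass
$|W_0|t^N/P(t)$ of the principal series. When $C_e$ is finite one has
$g_{e,a}(w;1)=\det(1-w)\tr(wa,H^*(\B_e))$. Then only elliptic elements
contribute, and the sum in \eqref{eq:mass} is an elliptic fake degree in the
sense of \cite{CO}.

\section{Localization of $\tau$ on the nilpotent cone}\label{sec:loc}
\subsection{Characters of equivariant $\Dc$-modules}
Let $\tilde G=G\times\C^\times$ act on $\g$ by
$(g,c)y=c^2\operatorname{Ad}(g)y$. Put $\kappa(c)=(c^{-h},c)$. The stabilizer
of $e$ is
\[
\tilde G_e=(C_e\times\kappa(\C^\times))\ltimes U_e,\qquad
\mathfrak u_e:=\operatorname{Lie}(U_e)=\bigoplus_{j>0}\z_j.
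\]
Its component group is $A_e$. Hence $\Lc_\phi$ is $\tilde G$-equivariant, and
$\kappa(\C^\times)U_e$ acts trivially on its fiber at $e$.

Let $\mathcal C$ be the category of strongly $\tilde G$-equivariant coherent
$\Dc$-modules on $\g$ with support in $\Nc$. Its objects have finite length,
and the simple ones are the $IC(e,\phi)$. We identify a module with its space
of global sections, which is an algebraic representation of $\tilde G$. For
$\Mc\in\mathcal C$ we define
\begin{equation}
\ch_V(\Mc)=\sum_{m\in\Z}\dim(V\otimes\Mc)^G_m\;t^{m/2}.
\end{equation}
The subscript denotes the subspace on which $c\in\C^\times$ acts by $c^m$. The
Euler vector field acts on that subspace by $-m/2$. So a linear function on
$\g$ counts as $t^{-1}$, and a constant vector field counts as $t$. We shall
see in a moment that the series is well defined. Then $\ch_V$ is additive,
and we extend it to complexes by taking alternating sums.

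\subsection{The local contributions}
\begin{lem}\label{lem:local}
For every $\Mc\in\mathcal C$, the series $\ch_V(\Mc)$ is a Laurent series in
$t^{1/2}$ which converges for $0<t<1$. Moreover
\begin{equation}\label{eq:local}
\ch_V(j_{e+}\Lc_\phi)=\frac{t^{N+r}}{D(t)}
\int_{K_e}\chi_V(sq^{h/2})\,\phi(s)\,d\sigma_e(s).
\end{equation}
\end{lem}
\begin{proof}
Let $i$ be the closed embedding of $O_e$ into the open set
$U=\g\setminus(\overline{O_e}\setminus O_e)$. Since $\g$ is affine, the
$p$-th cohomology module of $j_{e+}\Lc_\phi$ is $H^p(U,i_+\Lc_\phi)$.

Filter $i_+\Lc_\phi$ by the annihilators of the powers of the ideal of $O_e$.
This filtration is exhaustive. Its successive quotients are the equivariant
vector bundles $\mathcal E_n$ on $O_e$ with fibers
\[
E_n=\phi\otimes\det(\mathfrak v)\otimes S^n\mathfrak v\qquad(n\ge0),
\]
where $\mathfrak v=\g/[\g,e]$ is the normal space.

By Shapiro's lemma, and because $\tilde G$ and $C_e\times\kappa(\C^\times)$
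are reductive, $(V\otimes H^p(O_e,\mathcal E_n))^G_m$ is the $p$-th cohomology
of the complex
\begin{equation}\label{eq:CE}
\bigl(\Lambda^\bullet\mathfrak u_e^*\otimes V\otimes E_n\bigr)^{C_e}_m .
\end{equation}
Here $m$ refers to the action of $\kappa$. We list the weights of $\kappa$,
writing $c^2=t$.
\begin{itemize}
\item As a module for $C_e\times\kappa(\C^\times)$, the space
$\mathfrak v\simeq\g^f$ is the sum of the $\z_j$ for $j\ge0$, with $\z_j$ in
weight $t^{j+1}$.
\item The space $\mathfrak u_e^*$ is the sum of the $\z_j^*\simeq\z_j$ for
$j>0$, with $\z_j$ in weight $t^j$.
\item The group $C_e$ acts trivially on $\det\mathfrak v$, since it preserves
a volume form on $\g$ and the symplectic form on $[\g,e]$. The weight of
$\det\mathfrak v$ is $t^{N+r+b_e}$, because
$\sum_j(2j+2)\dim\z_j=\dim\g+\dim\g^e$.
\item The element $s\kappa(c)$ has trace $\chi_V(st^{-h/2})$ on $V$.
\end{itemize}
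All weights on $\mathfrak v$ are positive. So for a given $m$ only finitely
many of the complexes \eqref{eq:CE} are nonzero, and all of them vanish for
$m\ll0$. Their total dimension grows at most polynomially in $m$.

Cohomology commutes with direct limits. Hence these bounds pass to every
$H^p(U,i_+\Lc_\phi)$, and $\ch_V(j_{e+}\Lc_\phi)$ is the generating series of
the Euler characteristics of \eqref{eq:CE}, summed over $n$. We take
$C_e$-invariants by integrating traces over $K_e$. With \eqref{eq:sigma} this
gives \eqref{eq:local}.

Every simple object of $\mathcal C$ embeds in some $H^0(U,i_+\Lc_\phi)$, so
the first assertion follows as well.
\end{proof}

In the Grothendieck group of $\mathcal C$ we have
$[\Mc]=\sum_e[j_{e+}j_e^!\Mc]$, by the triangles of local cohomology. The
module $\Sc_E$ is self-dual, so its costalks are dual to its stalks. These
were described in Subsection \ref{sub:spr}. All orbits have even dimension,
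so no signs occur, and
\begin{equation}\label{eq:decomp}
[\Sc_E]=\sum_{e,\phi}\mathsf K_{E,(e,\phi)}(1)\,[j_{e+}\Lc_\phi].
\end{equation}

\subsection{Application to the trace functional}
\begin{prop}\label{prop:trace}
For every $V$,
\[
\ch_V(\Sc)=\frac{t^{N+r}}{(1-t)^r}\,\tau(\chi_V).
\]
\end{prop}
\begin{proof}
Factor $\pi$ as the closed embedding $T^*\B\to\B\times\g$ followed by the
projection to $\g$. Take as base point of $\B$ the Borel subalgebra whose
nilradical $\n$ has the negative roots.

The direct image of $\Oc_{T^*\B}$ under the embedding is a local cohomology
sheaf. Viewed as a quasi-coherent sheaf on $\B$, it is the equivariant sheaf
with fiber $\delta=H^{N+r}_\n(\C[\g])$. As a $T\times\C^\times$-module,
\[
\delta\simeq S(\n^*)\otimes S(\g/\n)\otimes\det(\g/\n).
\]
Its weight spaces are finite dimensional, and its character is
\[
\frac{t^{N+r}}{(1-t)^r}\prod_{\alpha\in R_{0,+}}
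\frac{\mathrm e^\alpha}{(1-t^{-1}\mathrm e^\alpha)(1-t\mathrm e^\alpha)},
\]
expanded in nonnegative powers of $\mathrm e^\alpha$.

The direct image under the projection is computed by the relative de Rham
complex, placed in degrees $-N,\dots,0$. The cotangent space of $\B$ at the
base point is $\n$. So this complex multiplies the character of the fiber by
$(-1)^N\prod_{\alpha>0}(1-\mathrm e^{-\alpha})$.

For an equivariant sheaf $\mathcal F$ on $\B$ with fiber $F$, the space
$(V\otimes H^*(\B,\mathcal F))^G$ is the cohomology of
$(\Lambda^\bullet\n^*\otimes V\otimes F)^T$. In our case this complex is finite
dimensional in each $\C^\times$-weight. Its Euler characteristic is the
constant term of the character of $F$ times
$\chi_V\prod_{\alpha>0}(1-\mathrm e^\alpha)$.

Now multiply the three factors, and use
$-\mathrm e^\alpha(1-\mathrm e^{-\alpha})=1-\mathrm e^\alpha$. The result is
the right hand side of \eqref{eq:trace} for $z=\chi_V$, times
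$t^{N+r}(1-t)^{-r}$.
\end{proof}

\begin{cor}\label{cor:nu}
We have $\nu=P(t)^{-1}\sum_e\iota_{e*}(\chi_e\,\sigma_e)$.
\end{cor}
\begin{proof}
Multiply \eqref{eq:decomp} by $\dim E$, sum over $E$, and apply $\ch_V$. By
Lemma \ref{lem:local} and Proposition \ref{prop:trace}, the two measures agree
on $\chi_V$. Both have compact support in the set of Hermitian orbits.
\end{proof}

\section{Invariant sections and the mass formula}\label{sec:inv}
\subsection{The invariants of the simple modules}
Let $\Dc(\g)$ be the ring of polynomial differential operators on $\g$, and
let $\Delta\in\C[\tf]$ be the product of the positive roots. We need three
known theorems. They are usually stated for semisimple $\g$, and they extend
to reductive $\g$ by taking the product with the center.
\begin{enumerate}
\item[(a)] The module $\Sc$ is isomorphic to the quotient of $\Dc(\g)$ by the
left ideal generated by the adjoint vector fields and by the invariant
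polynomials without constant term \cite{HK}.
\item[(b)] The Fourier transform $\hat\Sc_E$ of $\Sc_E$ is the minimal
extension of the connection
\[
\mathcal G_E=\bigl(E\otimes\det\otimes\,\C[G/T\times\tf^{reg}]\bigr)^{W_0}
\]
on the regular semisimple set \cite{HK}. (For the twist by the sign character
see also \cite{AHJR}.)
\item[(c)] On local invariant functions on the regular semisimple set, an
operator $u\in\Dc(\g)^G$ acts by $\Delta^{-1}\circ u'\circ\Delta$, where
$u'\in\Dc(\tf)^{W_0}$. The Harish-Chandra homomorphism $u\mapsto u'$ is
surjective \cite{Wa}, \cite{LS}.
\end{enumerate}

\begin{lem}\label{lem:inv}
We have $\ch_\C(\Sc_E)=t^{N+r}F_E(t)/D(t)$. If $(e,\phi)$ is not a Springer
pair, then $IC(e,\phi)^G=0$.
\end{lem}
\begin{proof}
Suppose that $\Mc\in\mathcal C$ is simple and $\Mc^G\ne0$. The invariant
polynomials without constant term act locally nilpotently on $\Mc^G$, so they
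annihilate a nonzero invariant section. By (a), $\Mc$ is a quotient of $\Sc$.
This proves the second statement.

Next we show that
\begin{equation}\label{eq:inv}
\hat\Sc_E^{\,G}=\Delta^{-1}(E\otimes\C[\tf])^{W_0}.
\end{equation}
By (b) and (c), both sides are $\Dc(\g)^G$-submodules of
\[
\mathcal G_E^G=\Delta^{-1}(E\otimes\C[\tf^{reg}])^{W_0}.
\]
They have a nonzero intersection. Indeed $\mathcal G_E/\hat\Sc_E$ is supported
on the zero set of the discriminant $\Delta^2$. So any element of the right
hand side, multiplied by a high power of $\Delta^2$, lies on both sides.

It remains to see that both sides are simple. If $v$ is a nonzero element of
the left hand side, then $\Dc(\g)v=\hat\Sc_E$. Projection onto invariants
gives $\Dc(\g)^Gv=\hat\Sc_E^{\,G}$. The module $E\otimes\C[\tf]$ is simple
over $\Dc(\tf)\rtimes W_0$, since differentiation takes any nonzero element to
a nonzero element of $E$. By the same projection argument, its
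$W_0$-invariants are simple over $\Dc(\tf)^{W_0}$. The surjectivity in (c) now
proves \eqref{eq:inv}.

Thus the Euler field acts on $\hat\Sc_E^{\,G}$ with the eigenvalues $k-N$, of
multiplicity $[E:S^k\tf]$. The Fourier transform commutes with $G$, and it
replaces the Euler field $\mathrm{eu}$ by $-\mathrm{eu}-\dim\g$. On
$\Sc_E^G$ the eigenvalues are therefore $-(k+N+r)$, with the same
multiplicities. This is the first statement.
\end{proof}

\begin{lem}\label{lem:fin}
For $\Mc\in\mathcal C$ we have $D(t)\ch_V(\Mc)\in\Z[t^{1/2},t^{-1/2}]$.
\end{lem}
\begin{proof}
Choose a $\tilde G$-stable good filtration of $\Mc$. Then
$\operatorname{gr}\Mc$ is a finitely generated bigraded module over
$\C[\g\times\g]$. It is supported on the pairs $(y_1,y_2)$ with $y_1\in\Nc$
and $[y_1,y_2]=0$. Let $R$ be the quotient of $\C[\g\times\g]$ by its
annihilator. Then $(V\otimes\operatorname{gr}\Mc)^G$ is finitely generated
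over $R^G$.

Let $p_1,\dots,p_r$ be basic invariants of $\g$. Consider a point of the
support at which all $p_i(y_2)$ vanish. There $y_1$ and $y_2$ are commuting
nilpotent elements. They lie in the nilradical of one Borel subalgebra, so
the closure of the orbit of $(y_1,y_2)$ contains the origin. By Hilbert's
criterion, $R^G$ is finite over $\C[p_1(y_2),\dots,p_r(y_2)]$.

It follows that $(V\otimes\Mc)^G$ is a finitely generated graded module over
the polynomial ring in the constant coefficient operators $p_i(\partial)$.
These have weights $t^{d_i}$, and the lemma follows.
\end{proof}

\subsection{Proof of the Main Theorem}
By Lemma \ref{lem:local},
\begin{equation}\label{eq:mch}
m_{e,\phi}=t^{-N-r}D(t)\,\ch_\C(j_{e+}\Lc_\phi).
\end{equation}

(i) Apply $\ch_\C$ to \eqref{eq:decomp}, and use \eqref{eq:mch} and Lemma
\ref{lem:inv}. To obtain \eqref{eq:intro}, multiply by $E(w)$ and sum over
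$E$, recalling that $H^*(\B)$ is the coinvariant algebra.

(ii) The vanishing follows from \eqref{eq:mch}, Lemma \ref{lem:block}(i) and
Lemma \ref{lem:inv}. The rest follows from (i), since $\mathsf K(1)$ is
unitriangular.

(iii) The densities in Corollary \ref{cor:nu} are positive. Together with
Lemma \ref{lem:disj} this identifies the components of the support, and gives
\begin{equation}\label{eq:step}
\nu(S_{e,a})=\frac{\chi_e(a)}{P(t)}\,\frac{|A_e|}{|Z_{A_e}(a)|}\,
\sigma_e(K_e^a)
=\frac{\chi_e(a)}{P(t)\,|Z_{A_e}(a)|}\sum_\phi\phi(a)\,m_{e,\phi}.
\end{equation}
The last step is Fourier inversion on $A_e$. By (ii) only Springer pairs
contribute, and their characters are real.

By Lemma \ref{lem:block}(ii) we can write
$g_{e,a}(w;x)=\sum_\phi g_{e,\phi}(w;x)\phi(a)$, where the sum is over
Springer pairs. Multiply \eqref{eq:orth} by $\det(1-xw\mid\tf)$ and compare
the coefficients of $E(w')$. We find
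\begin{equation}\label{eq:dual}
\sum_{e,\phi}\mathsf K_{E,(e,\phi)}(x)\,g_{e,\phi}(w;x)=E(w).
\end{equation}
The matrix $\mathsf K(x)$ is invertible over $\Z[x]$. Hence $g_{e,\phi}(w;x)$
and $g_{e,a}(w;x)$ lie in $\Z[x]$.

Now put $x=1$ in \eqref{eq:dual}, multiply by
$D(t)/(|W_0|\det(1-tw\mid\tf))$, and sum over $w$. The right hand side becomes
$F_E(t)$. The system in (i) has a unique solution, so
\[
m_{e,\phi}=\frac{D(t)}{|W_0|}\sum_{w\in W_0}
\frac{g_{e,\phi}(w;1)}{\det(1-tw\mid\tf)}.
\]
Substitution in \eqref{eq:step} gives \eqref{eq:mass}.

(iv) Apply Lemma \ref{lem:fin} to the cohomology modules of
$j_{e+}\Lc_\phi$, and use \eqref{eq:local}.\qed

\section{Applications and closing remarks}\label{sec:app}
\subsection{Residual cosets}
We use the notation of \cite{O2}. The images in $W_0\backslash T$ of the
tempered residual cosets $L^{temp}$ are compact and connected, and they cover
the support of $\nu$. By Slooten's theorem, two of them are equal or disjoint
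\cite[Subsections 3.4 and 7.3]{O2}. So they are the sets $S_{e,a}$. If $L$
corresponds to $(e,a)$ and $\gamma=(\mathcal R_L,W_Lr_L)$, then by
\cite[Subsection 3.4]{O2}
\[
M_\gamma=\frac{\nu(S_{e,a})}{|W_0L|\;k_L\;\nu_{\mathcal R_L}(\{r_L\})}.
\]
The numerator is given by \eqref{eq:mass}. The same formula for
$\mathcal R_L$ gives the mass of the orbit $W_Lr_L$, and hence the
denominator. This evaluates all the integrals $M_\gamma$ for equal labels.

As a check, consider the subregular residual point of $Sp_{2n}$ treated in
\cite[Subsection 6.5]{O2}. The constant found there by deformation of the
labels is $(n+2)/4$, up to sign. This is $\chi_e(1)/|A_e|$, in agreement with
Corollary \ref{cor:nu}.

\subsection{The general linear group}
Let $G=GL_n$. The nilpotent orbits are indexed by the partitions $\mu$ of
$n$, and all $A_e$ are trivial. We write $S_\mu$ for $S_{e,1}$, and
$\mathsf m_\mu$ for the monomial symmetric function.

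\begin{cor}\label{cor:gl}
We have
\[
\nu(S_\mu)=(1-t)^n\,\frac{n!}{\mu_1!\,\mu_2!\cdots}\;
\mathsf m_\mu(1,t,t^2,\dots).
\]
In other words, let $\xi_1,\dots,\xi_n$ be independent random variables with
$\operatorname{Prob}(\xi_i=k)=(1-t)t^k$ for $k\ge0$. Then $\nu(S_\mu)$ is the
probability that the multiplicities of the values of $\xi_1,\dots,\xi_n$ form
the partition $\mu$. In particular $\mu_i/n\to(1-t)t^{i-1}$ in probability as
$n\to\infty$.
\end{cor}
\begin{proof}
Here $H^*(\B_e)$ is the permutation module on the cosets of the Young
subgroup of type $\mu$. So $\mathsf K(1)$ is the matrix of Kostka numbers.
Furthermore $F_\lambda(t)=D(t)s_\lambda(1,t,\dots)$ and
$s_\lambda=\sum_\mu\mathsf K_{\lambda\mu}(1)\mathsf m_\mu$ (see \cite{Ma}).
By the Main Theorem, $\sigma_e(K_e)=D(t)\mathsf m_\mu(1,t,\dots)$. Now apply
Corollary \ref{cor:nu}. The last assertion is the law of large numbers.
\end{proof}

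The same limit was found by F\'eray and M\'eliot \cite{FM} for the Plancherel
measure of the finite Hecke algebra. In type $A$ the fake degrees agree with
the generic degrees, and the Corollary can also be reached through the
$K$-type equations of \cite[Subsection 6.6]{O2}.

It may be useful to see the integral that has been evaluated. Let $n_k$ be
the number of parts of $\mu$ equal to $k$. The product \eqref{eq:sigma}
telescopes, and we obtain
\[
\int_{\prod_kU(n_k)}
\frac{\prod_{k\ne l}\det(1-t^{|k-l|/2}s_k\otimes\bar s_l)}
{\prod_{k,l}\det(1-t^{(k+l)/2}s_k\otimes\bar s_l)}\,ds
=t^{-\sum_i(i-1)\mu_i}\,\mathsf m_\mu(1,t,t^2,\dots).
\]

\subsection{Type $G_2$}
The fake degrees are $1$, $t+t^5$, $t^2+t^4$, $t^3$, $t^3$ and $t^6$. For the
orbits $A_1$ and $\tilde A_1$, the module $H^*(\B_e)$ is induced from the
trivial representation of the corresponding reflection subgroup. For
$G_2(a_1)$ we have $A_e=S_3$, and
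\[
H^*(\B_e)=(1\oplus\tf)\otimes1\;\oplus\;\varepsilon\otimes\rho.
\]
Here $\rho$ has dimension two, and $\varepsilon$ is the nontrivial linear
character of $W_0$ which occurs for $\tilde A_1$. Solving the triangular
system gives the following table.
\[
\begin{array}{ll|l}
e&a&P(t)\,\nu(S_{e,a})\\ \hline
0&1&12\,t^6\\
A_1&1&6\,(t^3-t^6)\\
\tilde A_1&1&6\,(t^2-t^3+t^4-t^6)\\
G_2(a_1)&1&\tfrac56\,t(1-t)^2(1-t+t^2)\\
G_2(a_1)&(12)&\tfrac32\,t(1-t)^2(1+t+t^2)\\
G_2(a_1)&(123)&\tfrac23\,t(1-t^2)^2\\
G_2&1&(1-t)(1-t^5)
\end{array}
\]
The last column adds up to $P(t)$, as it must.

\subsection{A remark on unequal labels}
The Plancherel theorem of \cite{O2} holds for arbitrary positive labels, and
the present results fall short of that generality. Our argument depends on
the coincidence of the kernel \eqref{eq:trace} with the character of the
Springer module, and we have established this only for equal labels. For
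unequal labels we do not know what should replace the fake degrees in
\eqref{eq:intro}.

\end{document}
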